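\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\un}{\underline{n}}
\newcommand{\uw}{\underline{w}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfp}{\mathsf{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
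\newtheorem{remark}[theorem]{Remark}

\title[Classification of blocks of $G(de,e,r)$]{Classification of the Blocks of $G(de,e,r)$ up to Splendid Equivalence and Perfect Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we classify the $p$-blocks of the complex reflection groups $G(de,e,r)$ up to splendid Rickard equivalence. When $p$ does not divide $de$, we show that the classification up to perfect isometry is the same, and that it is given by an explicit combinatorial invariant.
\end{abstract}
\maketitle

\section{Introduction}

Brou\'e's Abelian Defect Conjecture \cite{Broue} asks for a derived equivalence between a block with abelian defect groups and its Brauer correspondent, and Rickard \cite{Rickard} strengthened it by requiring the equivalence to be \emph{splendid}. On characters, a derived equivalence induces a \emph{perfect isometry}. This is in general a much weaker relation: the $2$-blocks of $D_8$ and $Q_8$ are perfectly isometric, although their defect groups differ.

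For symmetric groups, Enguehard \cite{Enguehard} found perfect isometries between blocks of equal weight. Chuang and Rouquier \cite{CR} later constructed splendid Rickard equivalences between these blocks and, using \cite{CK}, deduced Brou\'e's conjecture. Brunat and Gramain extended Enguehard's theorem, for $p\nmid de$, first to $G(d,1,r)$ and the Weyl groups of type $D$ \cite{BG1}, and then to $G(de,e,r)$ \cite[Theorem 4.12]{BG2}. That last theorem gives a sufficient condition, equality of $p$-weights, for blocks of $G(de,e,r)$ and $G(de,e,r')$ to be perfectly isometric.

Here we replace the sufficient condition by a classification, and the isometries by splendid Rickard equivalences. We also let $d$ and $e$ vary, and allow any prime $p$. To each block $b$ of $G(de,e,r)$ of positive defect we attach an explicit finite group $M(b)$, and we prove that \emph{two blocks $b$ and $b'$ are splendidly Rickard equivalent if and only if $M(b)\cong M(b')$}. When $p\nmid de$, the group $M(b)$ depends only on a pair $(q,\pi)$, the \emph{type} of $b$, where $q$ measures the symmetry of the block and $\pi$ is a partition recording its weights. For such blocks we prove that \emph{perfect isometry, derived equivalence and splendid Rickard equivalence all coincide, and hold exactly when the types are equal}, apart from a single coincidence between the types $(2,(1))$ and $(1,(2))$ (see Theorem~\ref{thm:main}).

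It follows that the splendid form of Brou\'e's conjecture holds for $G(de,e,r)$ at every prime (Corollary~\ref{cor:broue}). It also follows that \cite[Theorem 4.12]{BG2}, as stated in the arXiv version, needs one more hypothesis: blocks with the same non-zero $p$-weight are perfectly isometric if and only if they have the same $q$ (Corollary~\ref{cor:weight} and Example~\ref{ex:D}).

The equivalences are obtained by combining Clifford theory with the theorems of Chuang and Rouquier and with Marcus's theorem on wreath products \cite{Marcus}, a tool already used in this way in \cite{CK}. Most of the new work lies in the converse, where the type has to be read off from data preserved by a perfect isometry. For this we determine the class functions which vanish on $p$-singular elements and have as few irreducible constituents as possible, and we restrict the centre of the block to these constituents.

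Section~\ref{sec:blocks} recalls the results we quote (\S\ref{sec:equiv}), defines the type and the group $M(b)$ (\S\ref{sec:labels}), and constructs the equivalences (\S\ref{sec:reduction}). Section~\ref{sec:minimal} introduces minimal sets of characters (\S\ref{sec:minsets}) and describes them for symmetric groups (\S\ref{sec:sym}) and for wreath products (\S\ref{sec:wreath}). In Section~\ref{sec:class}, we recover the type (\S\ref{sec:recover}), prove the classification (\S\ref{sec:main}) and derive its consequences (\S\ref{sec:conseq}).

\section{Blocks of $G(de,e,r)$}
\label{sec:blocks}

Fix a prime $p$ and a $p$-modular system $(K,\OO,k)$, with $k$ algebraically closed and $K$ large enough for the groups considered. Blocks are block algebras over $\OO$, and $B_0(H)$ is the principal block of $H$. We write $v_p$ for the $p$-adic valuation, $C_q$ for the cyclic group generated by a $q$-cycle in $\sym_q$, and $\UU_n$ for the group of $n$th roots of unity.

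\subsection{Equivalences of blocks}
\label{sec:equiv}

Let $B$ and $B'$ be blocks of finite groups $H$ and $H'$. A \emph{splendid Rickard equivalence} is given by a bounded complex $X$ of $(B,B')$-bimodules such that
\begin{itemize}
\item the terms of $X$ are finitely generated $p$-permutation $\OO[H\times H']$-modules, projective on each side;
\item $X\otimes_{B'}X^*$ and $X^*\otimes_BX$ are homotopy equivalent to $B$ and $B'$ respectively.
\end{itemize}
We then write $B\sim B'$. If $X$ is a single bimodule, we speak of a \emph{splendid Morita equivalence}. The relation $\sim$ is an equivalence relation, is compatible with tensor products over $\OO$, and implies derived equivalence. Every block of defect zero is splendidly Morita equivalent to $\OO$, so we shall only classify blocks of positive defect.

\begin{theorem}[{\cite{Broue}; see also \cite[Theorems 4.2 and 4.4]{Sambale} and their proofs}]
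\label{thm:broue}
Derived equivalent blocks are perfectly isometric. If $I\colon\chi\mapsto\pm\chi'$ is a perfect isometry from $B$ to $B'$, then:
\begin{enumerate}
\item[(a)] $f\in K\Irr(B)$ vanishes on $p$-singular elements if and only if $I(f)$ does;
\item[(b)] the map $e_\chi\mapsto e_{\chi'}$ on primitive central idempotents induces an isomorphism $Z(B)\to Z(B')$;
\item[(c)] $B$ and $B'$ have the same defect and the same character heights, and their Cartan matrices have the same elementary divisors.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1(b), 1.3(d) and 1.6(a)]{BP}}]
\label{thm:BP}
If $B\sim B'$, then $B$ and $B'$ have isomorphic defect groups and fusion systems, and their Brauer correspondents are splendidly Morita equivalent.
\end{theorem}

Let $F=\F_p\rtimes\F_p^\times$. For $w\geq0$, set $B_w=B_0(\sym_{pw})$ and
$$M_w=F\wr\sym_w\quad\text{if }w<p,\qquad M_w=\sym_{pw}\quad\text{if }w\geq p.$$
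For $w<p$, the group $M_w$ is a Sylow normaliser in $\sym_{pw}$.

\begin{theorem}[{\cite[Theorems 7.2 and 7.6]{CR}}]
\label{thm:CR}
If $B$ is a block of weight $w$ of a symmetric group, then $B\sim B_w\sim B_0(M_w)$.
\end{theorem}

For a block $A$ of $H$, we write $A\wr C_q$ for the summand $A^{\otimes q}\rtimes C_q$ of $\OO[H\wr C_q]$. The second assertion of the next lemma is due to Marcus \cite[Theorem 4.3]{Marcus}; we recall the argument.

\begin{lemma}
\label{lem:marcus}
Suppose that $p\nmid q$, and let $A$ and $A'$ be blocks of $H$ and $H'$ of positive defect. Then $A\wr C_q$ is a block. If $A\sim A'$, then $A\wr C_q\sim A'\wr C_q$.
\end{lemma}

\begin{proof}
Take $\chi\neq\psi$ in $\Irr(A)$. The character $\chi\otimes\psi^{\otimes(q-1)}$ has trivial stabiliser in $C_q$, so exactly one irreducible character of $H\wr C_q$ lies above it. Every block covering $A^{\otimes q}$ contains such a character \cite[Theorem 9.4]{Navarro}. Hence there is only one such block.

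Let $X$ be a complex giving $A\sim A'$. Permuting the factors with the usual signs makes $X^{\otimes q}$ a complex of modules for $(H^q\times H'^q)\rtimes C_q$. Induce it to a complex $\widetilde X$ for $(H\wr C_q)\times(H'\wr C_q)$. The restriction of $\widetilde X$ to $H^q\times H'^q$, a subgroup of index prime to $p$, is a sum of $q$ twists of $X^{\otimes q}$. So the terms of $\widetilde X$ are $p$-permutation modules, projective on each side. The adjunction map $\widetilde X\otimes_{A'\wr C_q}\widetilde X^*\to A\wr C_q$, restricted to $H^q\times H^q$, is a sum of $q$ twists of the adjunction map for $X^{\otimes q}$. Its cone is therefore contractible over $H^q\times H^q$, and averaging a contracting homotopy shows that it is contractible. The other adjunction map is treated in the same way.
\end{proof}

\subsection{Labels, types and models}
\label{sec:labels}

Let $G=G(de,1,r)=\UU_{de}\wr\sym_r$, and let $N=G(de,e,r)$ be the subgroup of elements $(z;\sigma)$ with $(z_1\cdots z_r)^d=1$. Set $m=(de)_{p'}$ and $\CC=d_{p'}\Z/m\Z$. Then $N=(P\times Q)\rtimes\sym_r$, where
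$$P=\{z\in\UU_{(de)_p}^r\mid(z_1\cdots z_r)^{d_p}=1\},\qquad
Q=\{z\in\UU_m^r\mid(z_1\cdots z_r)^{d_{p'}}=1\}.$$

A \emph{label} is a family $\ul=(\ell_i)_{i\in\Z/m\Z}$ of the following form, subject to $\sum_in_i=r$.
\begin{itemize}
\item If $p\nmid de$, then $\ell_i=(\gamma_i,w_i)$, where $\gamma_i$ is a $p$-core and $w_i\geq0$. We put $n_i=|\gamma_i|+pw_i$, and call $\uw=(w_i)$ the \emph{$p$-weight}, as in \cite[\S4.2]{BG2}.
\item If $p\mid de$, then $\ell_i=n_i$ is a non-negative integer.
\end{itemize}
Given $\ul$, choose $x\colon\{1,\ldots,r\}\to\Z/m\Z$ with $|x^{-1}(i)|=n_i$. Let $\epsilon_x\in\OO\UU_m^r$ be the idempotent of the character $\theta_x\colon z\mapsto\prod_tz_t^{x(t)}$, and let $Y=\prod_i\sym_{x^{-1}(i)}$. If $p\nmid de$, let $\beta\in\OO Y$ be the block idempotent with cores $\gamma_i$ and weights $w_i$; otherwise let $\beta=1$. The labels parametrise the blocks of $G$, the block labelled by $\ul$ being the one containing $\epsilon_x\beta$. This is well known, and is also the case $e=1$ of the proof of Proposition~\ref{prop:model}.

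The group $\CC$ acts on labels by translating the indices. Let $q$ be the order of the stabiliser of $\ul$. Then $q$ divides $e_{p'}$, and the stabiliser is generated by $m/q$.

\begin{definition}
\label{def:model}
If $p\nmid de$, the \emph{type} of $\ul$ is the pair $(q,\pi)$, where $\pi=(\pi_1,\ldots,\pi_s)$ is the partition formed by the non-zero numbers among $w_0,\ldots,w_{m/q-1}$. The \emph{model} of $\ul$ is the group
$$M=(M_{\pi_1}\times\cdots\times M_{\pi_s})\wr C_q.$$
If $p\mid de$, the \emph{model} of $\ul$ is $M=P\rtimes\Gamma$, where
$$\Gamma=(\sym_{n_0}\times\cdots\times\sym_{n_{m/q-1}})\wr C_q\leq\sym_r.$$
\end{definition}

The type, and the model up to isomorphism, depend only on the $\CC$-orbit of $\ul$. For a partition $\pi$, we set $A_\pi=B_{\pi_1}\otimes\cdots\otimes B_{\pi_s}$.

\subsection{Reduction to the model}
\label{sec:reduction}

A finite group $H$ is said to have \emph{characteristic $p$} if $C_H(O_p(H))\leq O_p(H)$. In that case $\OO H$ is a single block.

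\begin{proposition}
\label{prop:model}
Let $b$ be a block of $N$ of positive defect. The labels of the blocks of $G$ covering $b$ form one $\CC$-orbit. If $M$ is its model, then $b\sim B_0(M)$. Moreover:
\begin{enumerate}
\item[(a)] if $p\mid de$, then $M$ has characteristic $p$;
\item[(b)] if $p\nmid de$ and the orbit has type $(q,\pi)$, then $\pi\neq\emptyset$ and $b\sim A_\pi\wr C_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Fong--Reynolds reduction. If $\epsilon$ is a block idempotent of a normal subgroup of a group $H$, with stabiliser $J$, and $\widetilde\epsilon$ is the sum of its conjugates, then $\OO H\epsilon$ induces a Morita equivalence between $\OO H\widetilde\epsilon$ and $\OO J\epsilon$. It is splendid, since $\OO H\epsilon$ is a direct summand of $\OO H$.

The irreducible characters of $Q$ are the restrictions of the $\theta_x$. Two functions $x$ and $y$ give the same restriction if and only if $x-y$ is a constant belonging to $\CC$. So the $N$-orbits on $\Irr(Q)$ correspond to the $\CC$-orbits of compositions $\un=(n_i)$. The stabiliser of $\theta_x|_Q$ in $\sym_r$ is $Y\rtimes\CC_{\un}$, where $\CC_{\un}$ is the stabiliser of $\un$, and $c\in\CC_{\un}$ acts by the increasing bijections $x^{-1}(i)\to x^{-1}(i+c)$.

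Let $\epsilon=\sum_{c\in\CC}\epsilon_{x+c}\in\OO Q$ be the idempotent of $\theta_x|_Q$. Its stabiliser in $N$ is $Q\rtimes L$, where $L=P\rtimes(Y\rtimes\CC_{\un})$, and $g\mapsto g\epsilon$ gives an isomorphism $\OO L\cong\OO[Q\rtimes L]\epsilon$. Thus $\OO N\epsilon$ induces a splendid Morita equivalence between $\OO N\widetilde\epsilon$ and $\OO L$.

Suppose that $p\mid de$, so that $L\cong M$. The group $P$ contains all $z\in\UU_{(de)_p}^r$ with product $1$. Hence $\sym_r$ acts faithfully on $P$, except possibly when $r=p=2$, in which case $M$ is a $2$-group. Either way $M$ has characteristic $p$, and $\OO N\widetilde\epsilon$ is a block, equivalent to $B_0(M)$.

Suppose that $p\nmid de$, so that $L=Y\rtimes\CC_{\un}$. The $L$-orbits of blocks of $Y$ correspond to the $\CC_{\un}$-orbits of labels with composition $\un$. The stabiliser of $\beta$ in $L$ is $Y\rtimes C_q$, and $\OO[Y\rtimes C_q]\beta=A\wr C_q$, where $A$ is the tensor product of the blocks with core $\gamma_i$ and weight $w_i$, for $0\leq i<m/q$. A second Fong--Reynolds reduction shows that the summand of $\OO N$ generated by the conjugates of $\epsilon\beta$ is splendidly Morita equivalent to $A\wr C_q$. If $\uw=0$, this is a sum of blocks of defect zero. Otherwise it is one block, by Lemma~\ref{lem:marcus}. Theorem~\ref{thm:CR} gives $A\sim A_\pi\sim B_0(\prod_jM_{\pi_j})$, and Lemma~\ref{lem:marcus} gives $A\wr C_q\sim A_\pi\wr C_q\sim B_0(M)$.

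In both cases, the idempotent of $b$ is the sum of the conjugates of some $\epsilon\beta=\sum_{c\in\CC}\epsilon_{x+c}\beta$. The term $\epsilon_{x+c}\beta$ lies in the block of $G$ labelled by the translate of $\ul$ by $c$. This identifies the blocks covering $b$.
\end{proof}

We may therefore speak of the model $M(b)$ of $b$ and, when $p\nmid de$, of the type of $b$.

\section{Class functions vanishing on $p$-singular elements}
\label{sec:minimal}

\subsection{Minimal sets}
\label{sec:minsets}

Let $\Omega$ be a finite set and $V$ a non-zero subspace of $K^\Omega$. We write $\delta(V)$ for the least size of the support of a non-zero element of $V$. The supports of this size are the \emph{minimal sets} of $V$. The following is a standard property of product codes.

\begin{lemma}
\label{lem:tensor}
We have $\delta(V\otimes V')=\delta(V)\delta(V')$. The minimal sets of $V\otimes V'$ are the products of a minimal set of $V$ and a minimal set of $V'$.
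\end{lemma}

\begin{proof}
A non-zero element of $V\otimes V'$ is a matrix with columns in $V$ and rows in $V'$. It has at least $\delta(V)$ non-zero rows, each with at least $\delta(V')$ non-zero entries, and symmetrically for columns. If it has exactly $\delta(V)\delta(V')$ non-zero entries, then it has exactly $\delta(V)$ non-zero rows and $\delta(V')$ non-zero columns, and its support is the whole rectangle they define. Pure tensors attain the bound.
\end{proof}

The \emph{support} of a class function will always mean its set of irreducible constituents. For $u\geq1$, let $V_u\subseteq K\Irr(C_u)$ be the space of functions vanishing on the non-generators of $C_u$. Put $\kappa(u)=2^t$, where $t$ is the number of prime divisors of $u$.

\begin{lemma}
\label{lem:cyclic}
We have $\delta(V_u)=\kappa(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tensor}, we may assume that $u>1$ is a power of a prime $l$. No character vanishes at $1$, while $1-\eta\in V_u$ if $\eta$ is a character of order $l$.
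\end{proof}

For a block $B$, let $\LL(B)\subseteq K\Irr(B)$ be the space of class functions vanishing on $p$-singular elements. The \emph{minimal sets of $B$} are those of $\LL(B)$. Note that $\LL(B\otimes B')=\LL(B)\otimes\LL(B')$. We regard $Z(B)$ as a subalgebra of $\OO^{\Irr(B)}$ by means of the central characters $\omega_\chi$. For $W\subseteq\Irr(B)$, we write $Z(B)_W$ for its image in $\OO^W$.

By Theorem~\ref{thm:broue}, a perfect isometry from $B$ to $B'$ sends each minimal set $W$ of $B$ to a minimal set $W'$ of $B'$, and the induced isomorphism $\OO^W\cong\OO^{W'}$ carries $Z(B)_W$ onto $Z(B')_{W'}$.

\subsection{Symmetric groups}
\label{sec:sym}

Let $\Sym$ be the ring of symmetric functions over $K$. We write $\sfs_\mu$, $\sfh_n$, $\sfe_n$ and $\sfp_n$ for the Schur functions and the complete, elementary and power sum symmetric functions, and $\phi^\perp$ for the adjoint of multiplication by $\phi$ (see \cite[Chapter I]{Macdonald}). We view $\Sym^{\otimes p}$ as the ring of symmetric functions in $p$ alphabets $X_0,\ldots,X_{p-1}$, and $\phi\mapsto\phi[X_i-X_j]$ denotes the homomorphism sending $\sfp_n$ to $\sfp_n(X_i)-\sfp_n(X_j)$.

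The characters $\chi_\lambda$ of $B_w$ are labelled by the partitions $\lambda$ of $pw$ with empty $p$-core. Let $(\lambda^0,\ldots,\lambda^{p-1})$ be the $p$-quotient of $\lambda$, and $\varepsilon_\lambda$ its $p$-sign \cite[\S2]{MO}. We identify $K\Irr(B_w)$ with the degree $w$ part of $\Sym^{\otimes p}$ by
$$\chi_\lambda=\varepsilon_\lambda\,\sfs_{\lambda^0}(X_0)\cdots\sfs_{\lambda^{p-1}}(X_{p-1}).$$

Removing a rim hook of length $pn$ from $\lambda$, leaving $\mu$, amounts to removing a rim hook of length $n$ from some $\lambda^i$, and the signs of these two hooks differ by the factor $\varepsilon_\lambda\varepsilon_\mu$. So, if $f\in K\Irr(B_w)$ and $c$ is a $pn$-cycle, the Murnaghan--Nakayama rule shows that the function $\sigma\mapsto f(c\sigma)$ on $\sym_{p(w-n)}$ is $\sum_i\sfp_n(X_i)^\perp f$. Hence $\LL(B_w)$ is the degree $w$ part of
$$\LL=\bigcap_{n\geq1}\ker\Big(\sum_i\sfp_n(X_i)^\perp\Big)=K\big[\,\sfp_n(X_i)-\sfp_n(X_0)\mid n\geq1,\ 1\leq i<p\,\big],$$
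where we used that $\sfp_n^\perp=n\,\partial/\partial\sfp_n$. Two properties of $\LL$ follow at once. It is stable under all the operators $\phi(X_0)^\perp$, and the specialisation $X_0=0$ is injective on it.

For $w\geq1$, $i\neq j$ and $0\leq a\leq w$, let $\chi^{ij}_a\in\Irr(B_w)$ be the character whose $p$-quotient has $(a)$ in position $i$ and $(1^{w-a})$ in position $j$. Then
\begin{equation}
\label{eq:hw}
\sfh_w[X_i-X_j]=\sum_{a=0}^w(-1)^{w-a}\,\sfh_a(X_i)\,\sfe_{w-a}(X_j)
\end{equation}
belongs to $\LL(B_w)$ and has support $S_{ij}=\{\chi^{ij}_0,\ldots,\chi^{ij}_w\}$.

For the particular functions $\sum_\chi\chi(g)\chi$, with $g$ a $p$-regular element, the lower bound $w+1$ below appears in work of Morotti \cite{Morotti}. We need it on all of $\LL(B_w)$, together with the case of equality.

\begin{proposition}
\label{prop:symmin}
We have $\delta(\LL(B_w))=w+1$. For $w\geq1$, the minimal sets of $B_w$ are the sets $S_{ij}$.
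\end{proposition}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Let $w\geq1$ and $0\neq f\in\LL(B_w)$. Write
$$f=\sum_\mu\sfs_\mu(X_0)f_\mu,$$
where the $f_\mu$ do not involve $X_0$. Let $a$ be the largest first part $\mu_1$ among the $\mu$ with $f_\mu\neq0$. After permuting the alphabets, we may assume that $a\geq1$.

The set $\mathcal J=\{\phi\in\Sym\mid\phi(X_0)^\perp f=0\}$ is an ideal. Since $f_\mu$ is obtained by setting $X_0=0$ in $\sfs_\mu(X_0)^\perp f\in\LL$, we have
\begin{equation}
\label{eq:ideal}
f_\mu=0\iff\sfs_\mu\in\mathcal J.
\end{equation}
By Pieri's rule,
\begin{equation}
\label{eq:row}
\sfh_a(X_0)^\perp f=\sum_{\mu_1=a}\sfs_{(\mu_2,\mu_3,\ldots)}(X_0)f_\mu.
\end{equation}
This is a non-zero element of $\LL(B_{w-a})$. By induction, $f$ has at least $w-a+1$ constituents $\chi_\lambda$ with $\lambda^0_1=a$.

We claim that, for each $0\leq c<a$, there is also a constituent with $\lambda^0_1=c$. For $c=0$, this holds by (\ref{eq:ideal}), because $1\notin\mathcal J$. Suppose that it fails for some $c\geq1$. Then $\mathcal J$ contains $\sfs_{(c,1^n)}$ for all $n\geq0$, and in particular $\sfh_c$. The identity
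$$\sfh_c\,\sfe_{n+1}=\sfs_{(c,1^{n+1})}+\sfs_{(c+1,1^n)}$$
shows that $\mathcal J$ contains $\sfs_{(c+1,1^n)}$ for all $n\geq0$. Repeating this, we get $\sfh_a\in\mathcal J$, which contradicts (\ref{eq:row}). The claim follows, and $|\supp f|\geq(w-a+1)+a=w+1$.

Suppose that equality holds. Then exactly one constituent has $\lambda^0=\emptyset$. Up to a scalar, we thus have $f_\emptyset=\prod_{i\geq1}\sfs_{\mu^i}(X_i)$ for some partitions $\mu^i$. As $f_\emptyset$ determines $f$, we obtain
$$f=\prod_{i\geq1}\sfs_{\mu^i}[X_i-X_0]=\sum_{(\rho^i\subseteq\mu^i)_{i}}\ \prod_{i\geq1}\sfs_{\rho^i}(X_i)\prod_{i\geq1}\sfs_{\mu^i/\rho^i}[-X_0].$$
The last product is never zero, so each tuple $(\rho^i)$ contributes at least one constituent. There are tuples of every total size $0,1,\ldots,w$, hence exactly one of each size. Looking at size $1$, only one $\mu^i$ is non-empty. Looking at size $2$, it is a row or a column. So $f$ is a multiple of $\sfh_w[X_i-X_0]$ or of $\sfe_w[X_i-X_0]=(-1)^w\sfh_w[X_0-X_i]$, and (\ref{eq:hw}) completes the proof.
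\end{proof}

\begin{lemma}
\label{lem:centre}
Let $w\geq1$. The algebra $Z(B_w)_{S_{ij}}$ is generated over $\OO$ by the function $\chi^{ij}_a\mapsto pa$. In particular, $k\otimes Z(B_w)_{S_{ij}}\cong k[x]/(x^{w+1})$.
\end{lemma}

\begin{proof}
By \cite{FH} and \cite{Jucys}, the centre of $\Z\sym_{pw}$ is generated by the elementary symmetric polynomials in the Jucys--Murphy elements. These act on $\chi_\lambda$ by the coefficients of $\prod_c(1+ct)\in\Z[t]$, where $c$ runs over the contents of the boxes of $\lambda$. Let $\Phi_a(t)$ be this polynomial for $\chi^{ij}_a$.

Represent $\lambda$ by beads at the integers $\lambda_n-n$, for $n\geq1$, with runner $i$ consisting of the integers congruent to $i$ modulo $p$. Moving a bead from $y$ to $y'>y$ adds boxes of contents $y+1,\ldots,y'$. Put $y=i-p$ and $z=j-pw$. The contents for $\chi^{ij}_a$ are then
$$y+1,\ldots,y+pa\qquad\text{and}\qquad z+pa+1,\ldots,j.$$
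Therefore
$$\frac{\Phi_a(t)}{\Phi_0(t)}=\frac{\prod_{c=y+1}^{y+pa}(1+ct)}{\prod_{c=z+1}^{z+pa}(1+ct)}
=\prod_{\min(y,z)<c\leq\max(y,z)}\left(\frac{1+(c+pa)t}{1+ct}\right)^{\pm1},$$
where the sign is that of $y-z$. Expanding in $t$, each coefficient of $\Phi_a$ is the value at $pa$ of an integer polynomial independent of $a$. The coefficient of $t$ is a constant plus $(y-z)pa$, and $y-z\equiv i-j\not\equiv0\pmod p$. This proves the first assertion. Hence $Z(B_w)_{S_{ij}}\cong\OO[x]/\prod_{a=0}^w(x-pa)$, which gives the second.
\end{proof}

Let $\pi=(\pi_1,\ldots,\pi_s)$ be a non-empty partition. By Lemma~\ref{lem:tensor} and Proposition~\ref{prop:symmin}, any minimal set $S$ of $A_\pi$ can be identified with $\prod_j\{0,\ldots,\pi_j\}$. By Lemma~\ref{lem:centre}, $Z(A_\pi)_S$ is then the algebra $R_\pi$ generated by the functions $x_j\colon(a_1,\ldots,a_s)\mapsto pa_j$, and
\begin{equation}
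\label{eq:Rpi}
k\otimes R_\pi\cong k[x_1,\ldots,x_s]/(x_1^{\pi_1+1},\ldots,x_s^{\pi_s+1}).
\end{equation}

\subsection{Wreath products}
\label{sec:wreath}

In this subsection, $q$ is prime to $p$ and $|\pi|\geq2$. We set
$$H=\prod_j\sym_{p\pi_j},\quad A=A_\pi,\quad\Omega=\Irr(A),\quad B=A\wr C_q,\quad\delta=\delta(\LL(A))=\prod_j(\pi_j+1).$$
Thus $\delta\geq3$, with equality only for $\pi=(2)$.

We recall the characters of $B$ (see \cite[\S\S4.3--4.4]{JK}). Let $y\in\Omega^q$ have stabiliser $C_y$ in $C_q$. The corresponding character of $H^q$ has an extension to $H^q\rtimes C_y$ whose value at $(h;g)$ is $\prod_cy_c(h_c)$. Here $c$ runs over the cycles of $g$, $y_c$ is the common value of $y$ on $c$, and $h_c$ is the cycle product. Multiplying by $\eta\in\Irr(C_y)$ and inducing gives a character $\chi_{y,\eta}$. These characters, for $y$ modulo $C_q$, form $\Irr(B)$. We identify those with $y$ constant with the elements of $\Omega\times\Irr(C_q)$.

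\begin{proposition}
\label{prop:wrmin}
If $S$ is a minimal set of $A$ and $T$ is a minimal set of $V_q$, then $S\times T$ is a minimal set of $B$. If $\pi\neq(2)$, then every minimal set of $B$ has this form.
\end{proposition}

\begin{proof}
Let $f\in K\Irr(B)$, and let $c_{y,\eta}$ be the coefficient of $\chi_{y,\eta}$ in $f$. For $g\in C_q$ and $y\in(\Omega^q)^g$, put
$$f_g(y)=\sum_{\eta\in\Irr(C_y)}c_{y,\eta}\,\eta(g).$$
If $g$ has $n$ cycles, then $(\Omega^q)^g=\Omega^n$, and $f_g$ is invariant under cyclic permutation of the $n$ coordinates. The induction formula gives
$$f(h;g)=\sum_{y\in\Omega^n}f_g(y)\prod_cy_c(h_c).$$
As $p\nmid q$, the element $(h;g)$ is $p$-regular if and only if all the $h_c$ are. Hence $f\in\LL(B)$ if and only if $f_g\in\LL(A)^{\otimes n}$ for every $g$.

Let $0\neq f\in\LL(B)$, and suppose first that $f_g=0$ for all non-generators $g$ of $C_q$. If $y$ is not constant, then $C_y$ contains no generator, so that $c_{y,\eta}=0$ for all $\eta$. The functions under consideration are thus exactly the non-zero elements of $\LL(A)\otimes V_q\subseteq K^{\Omega\times\Irr(C_q)}$. By Lemmas~\ref{lem:tensor} and~\ref{lem:cyclic}, their smallest supports are the sets $S\times T$, of size $\kappa(q)\delta$.

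Otherwise, choose $g$ of least order $u$ with $f_g\neq0$. Then $n=q/u\geq2$. If $f_g(y)\neq0$, the restriction of $\sum_\eta c_{y,\eta}\eta$ to $\langle g\rangle$ is non-zero and vanishes on the non-generators of $\langle g\rangle$. By Lemma~\ref{lem:cyclic}, at least $\kappa(u)$ of the $c_{y,\eta}$ are non-zero. Therefore
$$|\supp f|\geq\kappa(u)\,o,$$
where $o$ is the number of $C_n$-orbits on $\{y\in\Omega^n\mid f_g(y)\neq0\}$. Since $\kappa(q)\leq\kappa(u)\kappa(n)$, it suffices to prove that $o\geq\kappa(n)\delta$, with strict inequality if $\delta\geq4$.

Lemma~\ref{lem:tensor} gives $o\geq\delta^n/n$. If $n\geq3$, we conclude from $\delta^{n-1}\geq3^{n-1}>n\kappa(n)$; the last inequality is clear for $n=3$, and follows from $\kappa(n)\leq n$ for $n\geq4$.

If $n=2$, then $f_g$ is a symmetric matrix, and each of its non-zero rows has at least $\delta$ non-zero entries. If there are exactly $\delta$ such rows, the non-zero entries fill a $\delta\times\delta$ square. If there are more, there are at least $\delta(\delta+1)$ non-zero entries. In both cases $o\geq\delta(\delta+1)/2\geq2\delta$, and the last inequality is strict for $\delta\geq4$.
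\end{proof}

For $W\subseteq\Irr(B)$, call a unital $\OO$-subalgebra $U$ of $Z(B)_W$ \emph{dense} if $U$ and $Z(B)_W$ have the same image in $(\OO/p^2\OO)^W$. This notion depends only on the inclusion $Z(B)_W\subseteq\OO^W$.

\begin{proposition}
\label{prop:dense}
Let $W=S\times T$ be as in Proposition~\ref{prop:wrmin}. Every dense subalgebra of $Z(B)_W$ of least $\OO$-rank is isomorphic to $R_\pi$.
\end{proposition}

\begin{proof}
View $R=R_\pi=Z(A)_S$ as an algebra of functions on $S\times T$ independent of the second variable. For $z\in Z(\OO H)$, let $z^{(t)}$ be its copy in the $t$th factor of $\OO H^q$. Then $q^{-1}\sum_tz^{(t)}$ is central in $\OO[H\wr C_q]$ and acts on $(\chi,\eta)$ by $\omega_\chi(z)$. Hence $R\subseteq Z(B)_W$.

Now let $z$ be a class sum of $H\wr C_q$, lying in the coset $H^qg$, where $g$ has $n$ cycles. For conjugacy classes $K_1,\ldots,K_n$ of $H$, there are $|H|^{q-n}\prod_c|K_c|$ elements $(h;g)$ with $h_c\in K_c$ for all $c$, and the class is a union of such sets. So
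\begin{equation}
\label{eq:omega}
\omega_{(\chi,\eta)}(z)=\eta(g)\left(\frac{|H|}{\chi(1)}\right)^{q-n}\sum_{(K_1,\ldots,K_n)}\ \prod_{c=1}^n\omega_\chi(\widehat K_c),
\end{equation}
where $\widehat K_c$ is the class sum of $K_c$, and the range of summation depends only on $z$.

If $g=1$, the function (\ref{eq:omega}) on $W$ lies in $R$. If $g\neq1$, its value at $(\chi,\eta)$ is divisible by $|H|/\chi(1)$. This has two consequences. First, the hook length formula gives $v_p(|H|/\chi(1))\geq|\pi|\geq2$, so the function is zero modulo $p^2$. Thus $R$ is dense. Secondly, $(|H|/\chi(1))e_\chi\in Z(A)$ for all $\chi\in\Omega$, so for fixed $\eta$ the function lies in $Z(A)_S$. Thus restriction to $S\times\{\eta\}$, for a fixed $\eta\in T$, is an algebra homomorphism $\rho\colon Z(B)_W\to R$.

Let $U$ be dense. It contains elements $z_j\equiv x_j\pmod{p^2\OO^W}$ for $1\leq j\leq s$. Write $\rho(z_j)=F_j(x_1,\ldots,x_s)$, where $F_j$ is a polynomial over $\OO$. Evaluating at the origin of $S=\prod_j\{0,\ldots,\pi_j\}$ shows that the constant term of $F_j$ lies in $p^2\OO$. Evaluating at the unit vectors then shows that the linear part of $F_j$ is congruent to $x_j$ modulo $p$. By (\ref{eq:Rpi}), the elements $\rho(z_j)$ generate the algebra $k\otimes R$, and Nakayama's lemma gives $\rho(U)=R$.

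So $U$ has rank at least that of $R$, and $\rho$ maps it isomorphically onto $R$ if the ranks are equal. As $R$ is dense, the result follows.
\end{proof}

\section{The classification}
\label{sec:class}

\subsection{Recovering the type}
\label{sec:recover}

The block $A_\pi\wr C_q$ has defect
\begin{equation}
\label{eq:defect}
q\sum_jv_p\big((p\pi_j)!\big).
\end{equation}
By Theorem~\ref{thm:broue}(c), it is therefore enough to recover $\pi$. The type $(2,(1))$ occurs only for odd $p$, and has the same model $F\wr\sym_2$ as the type $(1,(2))$. We set it aside for the moment.

\begin{proposition}
\label{prop:type}
Let $\pi$ and $\pi'$ be non-empty partitions, and let $q$ and $q'$ be prime to $p$. Assume that neither $(q,\pi)$ nor $(q',\pi')$ is $(2,(1))$. If $B=A_\pi\wr C_q$ and $B'=A_{\pi'}\wr C_{q'}$ are perfectly isometric, then $(q,\pi)=(q',\pi')$.
\end{proposition}

\begin{proof}
Suppose first that neither $\pi$ nor $\pi'$ is $(1)$. If both are $(2)$, there is nothing to prove, so we may assume that $\pi'\neq(2)$. Take a minimal set $W=S\times T$ of $B$. Its image under the isometry is a minimal set of $B'$, and so has the form $S'\times T'$ by Proposition~\ref{prop:wrmin}. The isometry matches the dense subalgebras on the two sides, and Proposition~\ref{prop:dense} gives $R_\pi\cong R_{\pi'}$.

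Comparing the dimensions of the radical layers of the algebras (\ref{eq:Rpi}), we get
$$\prod_j(1+t+\cdots+t^{\pi_j})=\prod_j(1+t+\cdots+t^{\pi'_j}).$$
The largest order of a root of unity annihilating the left-hand side is $\pi_1+1$. Hence $\pi_1=\pi'_1$. Cancelling this factor and repeating, we obtain $\pi=\pi'$.

By symmetry, it remains to treat the case $\pi=(1)$ and $q\neq2$. Here $B\sim\OO[F\wr C_q]$, and $F\wr C_q$ has a normal abelian Sylow $p$-subgroup. So all characters of $B$, and therefore of $B'$, have height zero.

This forces $\pi'_j<p$ for all $j$. Indeed, for $\chi_\lambda\in\Irr(B_w)$, the hook length formula gives $v_p(\chi_\lambda(1))=v_p(w!)-v_p(h)$, where $h$ is the product of all hook lengths in the $p$-quotient of $\lambda$. For $w\geq p$, this is positive for the quotient
$$\begin{cases}
((w-p),(p-1),(1),\emptyset,\ldots,\emptyset)&\text{if $p$ is odd},\\
((w-3),(2,1))&\text{if $p=2$ and $w\geq3$},\\
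((1),(1))&\text{if $p=w=2$}.
\end{cases}$$
A part $\pi'_j\geq p$ would thus give a character of degree divisible by $p$ in the principal block $B'$.

Comparing defects now gives $q=q'|\pi'|$. The two models are $\F_p^q\rtimes E$ and $\F_p^q\rtimes E'$, where $E$ and $E'$ are the $p'$-groups of monomial matrices
$$E=\F_p^\times\wr C_q,\qquad E'=\F_p^\times\wr\Big(\big(\textstyle\prod_j\sym_{\pi'_j}\big)\wr C_{q'}\Big).$$
Each model has a single block. The elementary divisors of its Cartan matrix are the $p$-parts of the centraliser orders of its $p$-regular classes. These are the orders of the fixed spaces on $\F_p^q$ of representatives for the classes of $E$, respectively $E'$. By Theorem~\ref{thm:broue}(c), the two lists agree.

If $p=2$, then $E=C_q$ and $E'=C_{q'}$. Counting classes gives $q=q'$, whence $\pi'=(1)$.

If $p$ is odd, we count the classes of elements whose fixed space is a hyperplane. Since $q\neq2$, the group $C_q$ contains no transposition. So such elements of $E$ are diagonal, and they form $p-2$ classes. In $E'$, the diagonal ones form $p-2$ classes for each part of $\pi'$, and a transposition gives a further class if $\pi'_1\geq2$. Hence $\pi'=(1)$ again.

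In all cases $\pi=\pi'$, and $q=q'$ by (\ref{eq:defect}).
\end{proof}

\subsection{The main theorem}
\label{sec:main}

When $p$ divides $de$, we use fusion systems instead. We need the uniqueness of models \cite[Theorem I.4.9]{AKO}: two finite groups of characteristic $p$ with isomorphic $p$-fusion systems are isomorphic.

\begin{lemma}
\label{lem:constrained}
Let $M=(\prod_jM_{\pi_j})\wr C_q$, with $p\nmid q$ and $\pi\neq\emptyset$. If the $p$-fusion system of $M$ is isomorphic to that of a group of characteristic $p$, then $M$ has characteristic $p$.
\end{lemma}

\begin{proof}
Let $D$ be a Sylow $p$-subgroup of a group $H$ of characteristic $p$. Then $Z(D)$ lies in the abelian normal subgroup $Z(O_p(H))$. So any two elements of $D$ which are conjugate to elements of $Z(D)$ commute. This property depends only on the fusion system. It therefore holds in $M$, and hence in each factor $M_{\pi_j}$.

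We show that it fails in $\sym_{pw}$ when $w\geq p$ and $(p,w)\neq(2,2)$. Take the usual Sylow $p$-subgroup $D$, which contains the $p$-cycles $c_i=((i-1)p+1\ \cdots\ ip)$ for $1\leq i\leq w$. Note that $c_1\cdots c_w\in Z(D)$.
\begin{itemize}
\item If $p$ is odd, take $c_1^2c_2\cdots c_w$ and $\tau c_{p+1}\cdots c_w$, where $\tau\in D$ has order $p$, is supported on $\{1,\ldots,p^2\}$ and permutes $c_1,\ldots,c_p$ cyclically.
\item If $p=2$ and $w\geq4$, take $(1\,3)(2\,4)c_3\cdots c_w$ and $(1\,5)(2\,6)(3\,7)(4\,8)c_5\cdots c_w$.
\item If $p=2$ and $w=3$, take $(1\,3)(2\,4)$ and $c_1c_3$.
\end{itemize}
In each case the two elements lie in $D$ and do not commute. They are conjugate to $c_1\cdots c_w$ in the first two cases, and to $c_1c_2\in Z(D)$ in the third.

So each $M_{\pi_j}$ is either $F\wr\sym_w$ with $1\leq w<p$, or $\sym_4$ with $p=2$. These are non-trivial groups of characteristic $p$, and it follows that $M$ has characteristic $p$.
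\end{proof}

\begin{theorem}
\label{thm:main}
Let $p$ be any prime, and let $b$ and $b'$ be $p$-blocks of positive defect of $G(de,e,r)$ and $G(d'e',e',r')$ respectively.
\begin{enumerate}
\item[(a)] The block $b$ is splendidly Rickard equivalent to the principal block of $M(b)$. The blocks $b$ and $b'$ are splendidly Rickard equivalent if and only if $M(b)\cong M(b')$.
\item[(b)] If $p$ divides neither $de$ nor $d'e'$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $b$ and $b'$ are splendidly Rickard equivalent;
\item[(ii)] $b$ and $b'$ are derived equivalent as $\OO$-algebras;
\item[(iii)] $b$ and $b'$ are perfectly isometric;
\item[(iv)] $b$ and $b'$ have the same type, or their types are $(2,(1))$ and $(1,(2))$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:model} gives $b\sim B_0(M(b))$ and $b'\sim B_0(M(b'))$. In particular, $M(b)\cong M(b')$ implies $b\sim b'$.

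We prove (b) next. Condition (iv) implies that $M(b)\cong M(b')$, and hence (i). Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:broue}. Assume (iii), and let $(q,\pi)$ and $(q',\pi')$ be the types. By Proposition~\ref{prop:model}(b), the blocks $A_\pi\wr C_q$ and $A_{\pi'}\wr C_{q'}$ are perfectly isometric. This remains true after replacing any occurrence of $(2,(1))$ by $(1,(2))$, since these types have the same model. Proposition~\ref{prop:type} now gives (iv).

Finally, suppose that $b\sim b'$; we must show that $M(b)\cong M(b')$. If $p$ divides neither $de$ nor $d'e'$, this follows from (b). Otherwise we may assume that $p\mid d'e'$, so that $M(b')$ has characteristic $p$ by Proposition~\ref{prop:model}(a). The fusion system of a principal block is that of the group, so Theorem~\ref{thm:BP} shows that $M(b)$ and $M(b')$ have isomorphic $p$-fusion systems. The group $M(b)$ also has characteristic $p$, by Proposition~\ref{prop:model}(a) if $p\mid de$, and by Lemma~\ref{lem:constrained} if not. The uniqueness of models gives $M(b)\cong M(b')$.
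\end{proof}

\begin{remark}
Part (b) uses the hypothesis on $p$ through the description of minimal sets. We do not classify blocks up to perfect isometry when $p$ divides $de$; in that case, part (a) gives only a sufficient condition for a perfect isometry to exist.
\end{remark}

\subsection{Consequences}
\label{sec:conseq}

\begin{corollary}
\label{cor:broue}
For every prime $p$, each $p$-block of $G(de,e,r)$ with abelian defect groups is splendidly Rickard equivalent to its Brauer correspondent.
\end{corollary}

\begin{proof}
We may assume that the block $b$ has positive defect. By Theorems~\ref{thm:main}(a) and~\ref{thm:BP}, a Sylow $p$-subgroup $D$ of $M=M(b)$ is abelian. If $p\nmid de$, this forces all $\pi_j<p$, and $D$ is normal in $M$. If $p\mid de$, then $D\leq C_M(O_p(M))\leq O_p(M)$, and $D$ is again normal. Thus $B_0(M)$ is its own Brauer correspondent. By Theorem~\ref{thm:BP}, the Brauer correspondent $c$ of $b$ satisfies $c\sim B_0(M)\sim b$.
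\end{proof}

We end by returning to the situation studied by Brunat and Gramain.

\begin{corollary}
\label{cor:weight}
Suppose that $p\nmid de$. Let $b$ and $b'$ be blocks of $G(de,e,r)$ and $G(de,e,r')$, covered by blocks whose labels have the same $p$-weight $\uw\neq0$. Let $q$ and $q'$ be the orders of the stabilisers of these labels in $\CC$. If $q=q'$, then $b$ and $b'$ are splendidly Rickard equivalent. If $q\neq q'$, then they are not perfectly isometric.
\end{corollary}

\begin{proof}
If $q=q'$, the types are equal. If $q\neq q'$, they are different. They cannot be $(2,(1))$ and $(1,(2))$, since the non-zero entries of $\uw$ would be $1,1$ in the first case and $2$ in the second. Now apply Theorem~\ref{thm:main}(b).
\end{proof}

\begin{example}
\label{ex:D}
Take $p=5$, $d=1$, $e=2$ and $\uw=(1,1)$. The block of $G(2,2,10)$ with cores $(\emptyset,\emptyset)$ has type $(2,(1))$ and model $F\wr C_2$, so it contains $20$ irreducible characters. The block of $G(2,2,11)$ with cores $((1),\emptyset)$ has type $(1,(1,1))$ and model $F\times F$, so it contains $25$. These blocks have the same $p$-weight, and there is no isometry between them.

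The hypothesis $q=q'$ must therefore be added to \cite[Theorem 4.12]{BG2}. It is used implicitly in \cite[\S4.3]{BG2}, where changing the cores is asserted to preserve the stabilisers of multipartitions.
\end{example}

\end{document}
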